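\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Cov}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\bar{\mathrm{B}}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Size of the $\mu$-medial axis by a packing argument}
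\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M\'erigot's bound on the covering numbers and
the $(d-1)$-volume of the part of the $\mu$-medial axis of a compact set
$K\subseteq\RR^d$ that lies at distance more than $\eps$ from $K$. The
proof attaches disjoint cylinders to separated points of the medial axis
and adds up their volumes. It gives the full bound, with an explicit
constant, in every dimension $d\neq2$.

In the plane it gives the bound with an additional term, logarithmic in
$1-\mu$. We show that this term is necessary, so that the original
statement has to be corrected when $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

How large can the medial axis of a compact set $K\subseteq\RR^d$ be, once
we discard the points that are close to $K$ and those that see their
nearest points under a small angle? What remains is the set
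$\Med_\mu(K)\setminus K^\eps$ (see \S\ref{sec:def} for the definitions).
The main theorem of M\'erigot \cite{M} states that its covering numbers
satisfy
\begin{equation}\label{eq:original}
\Cov\bigl(\Med_\mu(K)\setminus K^\eps,\eta\bigr)\leq
\Cov(\partial K,\eps/2)\;
\mathrm{O}\left(\left[\frac{\diam(K)}{\eta\sqrt{1-\mu}}\right]^{d-1}\right)
\end{equation}
for $\eps\leq\diam(K)$ and small $\eta$, and that its $(d-1)$-volume
satisfies the same bound without the factor $\eta$. In this article we
obtain such estimates from a comparison of volumes.

Erd\H{o}s \cite{E} showed that the whole medial axis is covered by
countably many surfaces of finite $(d-1)$-volume; see \cite{H} for a
refinement, and \cite{DH} for a quantitative statement of Carleson type.
The $\mu$-medial axis comes from the sampling theory of Chazal,
Cohen-Steiner and Lieutier \cite{CCL}. The bound \eqref{eq:original} was
used in \cite{M} to study the stability of projection functions and of
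curvature measures. The argument given there parametrizes the medial axis
by a part of a level set of the distance function. It then needs Lipschitz
estimates for the gradient of the distance, for the time at which a normal
ray reaches the medial axis, and for the point that the ray reaches,
together with a covering bound for the level set.

The only ingredient of our proof is the monotonicity of nearest points.
If a point $x$ has two nearest points $p,q$ in $K$, we replace it by the
segment $x+t[p,q]$. Monotonicity says that these segments are at least as
far from each other as the points they come from. Hence a ball has room
for only a few of them. This leads to the following statement.

\begin{theoremA}
Let $K\subseteq\RR^d$ be compact, $0\leq\mu<1$ and
$0<\eta\leq\eps\leq\diam(K)$. If $d\neq2$, then
\begin{align*}
\Cov\bigl(\Med_\mu(K)\setminus K^\eps,\eta\bigr)&\leq
4\cdot18^d\;\Cov(\partial K,\eps/2)
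\left[\frac{\diam(K)}{\eta\sqrt{1-\mu}}\right]^{d-1},\\
\Haus^{d-1}\bigl(\Med_\mu(K)\setminus K^\eps\bigr)&\leq
4\cdot18^d\,\omega_{d-1}\;\Cov(\partial K,\eps/2)
\left[\frac{\diam(K)}{\sqrt{1-\mu}}\right]^{d-1},
\end{align*}
where $\omega_k$ is the volume of the unit ball of $\RR^k$. If $d=2$, both
inequalities hold with $\Cov(\partial K,\eps/2)$ replaced by
$\Cov(\partial K,\eps/2)+\log_2\bigl(1/\sqrt{1-\mu}\bigr)$.
\end{theoremA}

In the plane we thus recover \eqref{eq:original} when $\mu$ stays away
from $1$, and more generally when the logarithm is at most a constant
times $\Cov(\partial K,\eps/2)$. We do not prove it in the remaining
range, because there it is false:

\begin{theoremB}
There is a constant $c>0$ such that, for every $\mu<1$ close enough to
$1$, some finite set $K\subseteq\RR^2$ satisfies $1\leq\diam(K)\leq2$,
$\Cov(\partial K,1/2)\leq2$ and
\[
\Haus^1\bigl(\Med_\mu(K)\setminus K^1\bigr)\geq
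\frac{c}{\sqrt{1-\mu}}\,\log\frac{1}{1-\mu}.
\]
\end{theoremB}

The discrepancy with \cite{M} can be located in \S4.3 of the January 2010
preprint. In Step~1 of the Lipschitz estimate, a constant proportional to
$(1-\mu^2)^{-1}$ is carried forward as $\mathrm{O}((1-\mu^2)^{-1/2})$. With
that constant restored, the argument leads to $1-\mu$ in place of
$\sqrt{1-\mu}$ in \eqref{eq:original}. The stability of projection
functions is not in question: it is proved by other means in \cite{CCM}.

The closest earlier results concern the singular set of a convex function,
such as $\nr{x}^2-\dd_K^2(x)$. Alberti, Ambrosio and Cannarsa \cite{AAC}
bound the Hausdorff measure of the set where the subdifferential is large.
Carlier, Delalande and M\'erigot \cite[Theorem~2.1]{CDM} bound its covering
numbers, and even those of the set of nearly singular points, using
integral estimates on the gradient and the Laplacian. Up to the value of
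the constant, our Lemma~\ref{lem:packing} can be deduced from their
theorem. The fact that adding the identity to a monotone map makes it
expanding is due to Minty \cite{Mi}, and is the basis of the study of
monotone maps by Alberti and Ambrosio \cite{AA}. What we add is the direct
proof of the covering estimate by disjoint cylinders, the summation over
scales that turns it into Theorem~A, and the planar example. None of the
results just quoted is used below.

\section{Distance function and medial axes}\label{sec:def}

\subsection{Distance, projections, covering numbers}
Let $K$ be a non-empty compact subset of $\RR^d$. We write
$\dd_K(x)=\min_{p\in K}\nr{x-p}$ and $K^\eps=\{\dd_K\leq\eps\}$. The points
of $K$ at distance $\dd_K(x)$ from $x$ are the \emph{projections} of $x$,
and they form the set $\proj_K(x)$. If $x\notin K$, they lie in
$\partial K$. The \emph{medial axis} consists of the points having at least
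two projections.

The \emph{covering number} $\Cov(Y,\eta)$ is the least number of closed
balls $\B(c,\eta)$ needed to cover $Y$. A set is \emph{$\eta$-separated} if
any two of its points are more than $\eta$ apart. If $Y$ is bounded, a
maximal $\eta$-separated subset $X\subseteq Y$ is finite and the balls of
radius $\eta$ centered on $X$ cover $Y$, so that $\Cov(Y,\eta)\leq\#X$.
The definition of the Hausdorff measure gives
\begin{equation}\label{eq:haus}
\Haus^{d-1}(Y)\leq\omega_{d-1}\liminf_{\eta\to0}\eta^{d-1}\,\Cov(Y,\eta).
\end{equation}

\subsection{The $\mu$-medial axis}
For $x\notin K$, let $\mathrm{r}_K(x)$ be the radius of the smallest ball
containing $\proj_K(x)$. The generalized gradient of $\dd_K$ at $x$
\cite{L} has norm $(1-\mathrm{r}_K^2(x)/\dd_K^2(x))^{1/2}$, and the
\emph{$\mu$-medial axis} is the set where this norm is at most $\mu$
\cite{CCL,M}. In other words, for $0\leq\mu<1$,
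\begin{equation}\label{eq:def}
\Med_\mu(K)=\{x\notin K:\ \mathrm{r}_K(x)\geq\alpha\,\dd_K(x)\},
\qquad\text{where }\alpha:=\sqrt{1-\mu^2}.
\end{equation}
The reader may take \eqref{eq:def} as the definition. The diameter of a
set is at least the radius of its smallest enclosing ball. Therefore every
$x\in\Med_\mu(K)$ has two projections $p,q$ with
\begin{equation}\label{eq:two}
\alpha\,\dd_K(x)\leq\nr{p-q}\leq\diam(K).
\end{equation}
This is the only property of $\Med_\mu(K)$ needed for the upper bound.

\section{Size and volume of the $\mu$-medial axis}

We prove a bound that is stronger than Theorem~A for $d\geq3$, since the
covering number of $\partial K$ is multiplied only by $1/\alpha$ instead of
$1/\alpha^{d-1}$.

\begin{theorem}\label{th:main}
Let $d\geq2$, let $K\subseteq\RR^d$ be compact with diameter $D$, and let
$0\leq\mu<1$ and $0<\eta\leq\eps\leq D$. Then
\[
\Cov\bigl(\Med_\mu(K)\setminus K^\eps,\eta\bigr)\leq
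\frac{2\cdot18^d}{\alpha}\,\bigl(\Cov(\partial K,\eps/2)+\Lambda\bigr)
\left[\frac{D}{\eta}\right]^{d-1},
\]
where $\Lambda=\alpha^{2-d}$ if $d\geq3$, and $\Lambda=\log_2(1/\alpha)$ if
$d=2$.
\end{theorem}

\begin{remark}[Sharpness]
As observed in \cite{M}, the $\mu$-medial axis of a pair of points is a
$(d-1)$-dimensional disc. Its radius is $D\mu/(2\alpha)$, so the order of
$\Lambda$ as $\mu\to1$ cannot be improved for $d\geq3$. For $d=2$ the same
conclusion follows from Theorem~B.
\end{remark}

\subsection{Outline of the proof}
We first count the separated points of a ball that have two distant
projections. We then apply this count in the shells $\{r<\dd_K\leq2r\}$,
for dyadic values of $r$, and sum two geometric series.

\subsection{A packing lemma}

\begin{lemma}\label{lem:packing}
Let $0<\eta\leq R$, let $\lambda,\rho>0$, and let $X$ be an
$\eta$-separated subset of $\B(c,R)$. Assume that each $x\in X$ has two
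projections $p_x,q_x$ on $K$ that lie in $\B(c,\rho)$ and satisfy
$\nr{p_x-q_x}\geq\lambda$. Then
\[
\#X\leq6^d\,\frac{\rho}{\lambda}\left[\frac{R}{\eta}\right]^{d-1}.
\]
\end{lemma}

\begin{proof}
Take $c$ as the origin and put $t=R/\rho$. For $x\in X$, the segment
\[
S_x=\{x+tz:\ z\in[p_x,q_x]\}
\]
is contained in $\B(0,2R)$ and has length at least $\lambda R/\rho$.

Let $x\neq x'$ be two points of $X$. If $z\in\proj_K(x)$ and
$z'\in\proj_K(x')$, then adding the inequalities
$\nr{x-z}^2\leq\nr{x-z'}^2$ and $\nr{x'-z'}^2\leq\nr{x'-z}^2$ gives
\[
\sca{x-x'}{z-z'}\geq0.
\]
The left side is affine in $(z,z')$, so this remains true for all
$z\in[p_x,q_x]$ and $z'\in[p_{x'},q_{x'}]$. Expanding the square, we get
\[
\nr{(x+tz)-(x'+tz')}^2\geq\nr{x-x'}^2>\eta^2.
\]

Consequently, the solid cylinders with axes $S_x$ and radius $\eta/2$ are
pairwise disjoint. They all lie in $\B(0,3R)$, whence
\[
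\#X\cdot\omega_{d-1}\left(\frac\eta2\right)^{d-1}\frac{\lambda R}{\rho}
\leq\omega_d\,(3R)^d.
\]
The lemma follows because $\omega_d\leq2\omega_{d-1}$, the unit ball being
contained in a cylinder of radius $1$ and height $2$.
\end{proof}

\subsection{Covering numbers of the $\mu$-medial axis}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The set $\Med_\mu(K)\setminus K^\eps$ is bounded by \eqref{eq:two}. Let $X$
be a maximal $\eta$-separated subset of it, and put
\[
N=\Cov(\partial K,\eps/2),\qquad
A=\frac{18^d}{3\alpha}\left[\frac D\eta\right]^{d-1}.
\]
For $k\in\ZZ$ and $r=2^kD$, let $X_k=\{x\in X:\ r<\dd_K(x)\leq2r\}$.
Suppose that $X_k$ is not empty. Then $\eta\leq\eps<2r$. Moreover, by
\eqref{eq:two}, we have $2^k<1/\alpha$, and each point of $X_k$ has two
projections at least $\alpha r$ apart. Lemma~\ref{lem:packing}, with $R=3r$
and $\lambda=\alpha r$, shows that a ball $\B(c,3r)$ contains at most
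\begin{equation}\label{eq:count}
A\,\frac{\rho}{r}\,2^{k(d-1)}
\end{equation}
points of $X_k$ whose projections all lie in $\B(c,\rho)$.

\emph{Shells with $k<0$.} Cover $\partial K$ by $N$ balls of radius
$\eps/2<r$. Each $x\in X_k$ is within distance $3r$ of the center $c$ of
one of them, and all its projections then lie in $\B(c,5r)$. Taking
$\rho=5r$ in \eqref{eq:count} gives $\#X_k\leq5NA\,2^{k(d-1)}$.

\emph{Shells with $k\geq0$.} Fix any $c\in K$. Then $K\subseteq\B(c,D)$
and, as $D\leq r$, we have $X_k\subseteq\B(c,3r)$. Taking $\rho=D$ in
\eqref{eq:count} gives $\#X_k\leq A\,2^{k(d-2)}$.

Summing over $k$, we obtain
\[
\#X\leq5NA\sum_{k<0}2^{k(d-1)}
+A\sum_{k\geq0,\ 2^k<1/\alpha}2^{k(d-2)}.
\]
The first sum is at most $1$. The second is at most $2\alpha^{2-d}$ if
$d\geq3$, and at most $1+\log_2(1/\alpha)$ if $d=2$. Since $N\geq1$, in
both cases $\#X\leq6A(N+\Lambda)$, which is the stated bound.
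\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:haus}, it is enough to treat the covering numbers. For
$d\geq2$, apply Theorem~\ref{th:main} and use $\alpha\geq\sqrt{1-\mu}$,
noting that $N+\alpha^{2-d}\leq2N\alpha^{2-d}$ when $d\geq3$.

For $d=1$, each point of $\Med_\mu(K)\setminus K^\eps$ is the midpoint of a
bounded component of $\RR\setminus K$ of length more than $2\eps$. The left
endpoints of these components belong to $\partial K$ and are more than
$2\eps$ apart. Hence there are at most $\Cov(\partial K,\eps/2)$ of them.
\end{proof}

\section{The logarithmic term in the plane}

When $d=2$, the proof above allows the same contribution from each dyadic
shell between the distances $D$ and $D/\alpha$. We now build a set for
which all these scales contribute. It consists of rows of equally spaced
points, each row being finer and slightly lower than the previous one.
Theorem~B follows from the next proposition, because $a\sim\sqrt{2(1-\mu)}$
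as $\mu\to1$. By \eqref{eq:haus}, it rules out the planar case of
\eqref{eq:original} as well as the corresponding bound on the length.

\begin{proposition}\label{prop:example}
Let $0<\mu<1$ be such that $a:=\alpha/\mu\leq1/4$. There is a finite set
$K\subseteq\RR^2$ with $1\leq\diam(K)\leq2$, $\Cov(\partial K,1/2)\leq2$ and
\[
\Haus^1\bigl(\Med_\mu(K)\setminus K^1\bigr)\geq
\frac1{8a}\log_{100}\frac1{4a}.
\]
\end{proposition}

\begin{proof}
Put $s_k=100^{-k}$, let $n\geq0$ be the largest integer with $s_n\geq4a$,
and set
\[
K=P_0\cup\dots\cup P_n,\qquad
P_k=\{(is_k,\,as_k):\ i=0,1,\dots,100^k\}.
\]
This set contains $(0,a)$ and $(1,a)$ and lies in $[0,1]\times[0,1/4]$,
which gives the bounds on its diameter and covering number.

Fix $k\leq n$ and write $s=s_k$. Call a midpoint $\xi=(i+\frac12)s$, with
$0\leq i<100^k$, \emph{free} if
\[
\dist(\xi,s_j\ZZ)\geq2\sqrt{s_js}\qquad\text{for all }0\leq j<k.
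\]
For a given $j<k$, there are $100^{k-j}$ midpoints between two consecutive
points of $s_j\ZZ\cap[0,1]$. Since $2\sqrt{s_js}=2\cdot10^{k-j}s$, exactly
$4\cdot10^{k-j}$ of them violate the condition for this $j$. The proportion
of midpoints that are not free is thus at most
$4\sum_{j<k}10^{j-k}<4/9$, and at least $1/(2s)$ midpoints are free.

For a free midpoint $\xi$, consider the vertical segment formed by the
points
\begin{equation}\label{eq:segment}
m=(\xi,\,as+u),\qquad\frac{s}{4a}<u\leq\frac{s}{2a}.
\end{equation}
We claim that the projections of $m$ on $K$ are exactly the two points
$(\xi\pm s/2,\,as)$. They are the points of $P_k$ closest to $m$, at
squared distance $u^2+s^2/4$. A point of ordinate at most $as/2$, and in
particular a point of $P_j$ with $j>k$, is at squared distance at least
\begin{equation}\label{eq:low}
(u+as/2)^2>u^2+uas>u^2+s^2/4.
\end{equation}
Since $\xi$ is free and $2ua\leq s$, a point of $P_j$ with $j<k$ is at
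squared distance at least
\[
4s_js+\bigl(u-a(s_j-s)\bigr)^2\geq4s_js+u^2-2uas_j
\geq u^2+3s_js>u^2+s^2/4.
\]
This proves the claim.

It follows that $\mathrm{r}_K(m)=s/2$ and that
\[
\dd_K^2(m)=u^2+\frac{s^2}4\leq\frac{s^2}{4}\left(1+\frac1{a^2}\right)
=\frac{\mathrm{r}_K^2(m)}{\alpha^2}.
\]
So $m\in\Med_\mu(K)$. Also $\dd_K(m)>s/(4a)\geq1$, so $m\notin K^1$.

The segments \eqref{eq:segment} are pairwise disjoint, as the projections
of $m$ determine $k$ and $\xi$. Those attached to a given row have total
length at least $\frac1{2s}\cdot\frac s{4a}=\frac1{8a}$, and there are
$n+1>\log_{100}\frac1{4a}$ rows.
\end{proof}

\begin{remark}[A single set for a sequence of values of $\mu$]
The planar case of \eqref{eq:original} also fails if the constant is
allowed to depend on $K$ and $\eps$. For $i\geq1$, let $I_i$ be the chord
of the unit circle joining the points of angles $4^{-i}$ and
$2\cdot4^{-i}$. Let $\ell_i$ be its length and $L_i$ the line containing
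it. The corresponding arcs are disjoint and accumulate only at $(1,0)$, so
there is $\delta_i>0$ such that $\dist(I_i,L_j)\geq\delta_i$ and
$\dist(I_j,L_i)\geq\delta_i$ for all $j\neq i$. Choose $0<a_i\leq1/4$ with
$\ell_ia_i\leq\delta_i/3$ and $\ell_i\log(1/a_i)\to\infty$, and put
$\mu_i=(1+a_i^2)^{-1/2}$.

Let $K_i$ be a similar copy of the set constructed above for $a=a_i$, with
the row $P_0$ placed at the endpoints of $I_i$ and the other rows on the
same side of $L_i$ as the origin. The set
$K=\{(1,0)\}\cup\bigcup_iK_i$ is compact. For $j\neq i$, the points of
$K_j$ lie on the origin's side of $L_i$, at distance at least
$\max(\delta_i,\delta_j)-\delta_j/3>\ell_ia_i$ from it. The point $(1,0)$
lies on that side too, at distance at least $\delta_i$. In the coordinates
used to construct $K_i$, all these points have negative ordinate. By
\eqref{eq:low}, they do not change the projections of the points
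\eqref{eq:segment}.

Now fix $\eps>0$ and take $i$ so large that $\ell_i\leq\eps$. The segments
attached to the rows with $\ell_is_k\geq4a_i\eps$ avoid $K^\eps$, so that
\[
a_i\,\Haus^1\bigl(\Med_{\mu_i}(K)\setminus K^\eps\bigr)\geq
\frac{\ell_i}{8}\log_{100}\frac{\ell_i}{4a_i\eps}\longrightarrow\infty,
\]
whereas $a_i\sim\sqrt{2(1-\mu_i)}$.
\end{remark}

\end{document}
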